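\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newcommand{\step}[2]{\smallskip\noindent{\it\underline{Step #1}} (#2).}

\begin{document}

\title[Clocks on Analytic Arcs]{Fine Structure of the Zeros of Orthogonal Polynomials:\\ Clocks on Analytic Arcs}
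\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be any compactly supported measure in the plane that is analytic near an arc of the outer boundary of its support. We prove that all but $o(n)$ of the zeros of its orthogonal polynomials that approach this arc are asymptotically equally spaced. On the unit circle, the Mhaskar--Saff hypotheses give equal spacing wherever there is no natural boundary. For the Bergman polynomials of a piecewise analytic domain without cusps, the full sequence of zero distributions tends to the equilibrium measure, with equal spacing, unless the Riemann map extends past the boundary. This covers every polygon except the rectangles and three triangles. We also settle two problems of Simon on Verblunsky coefficients with power decay.
\end{abstract}

\maketitle

\section{Prologue: How Universal Is the Clock?}\label{s1}

Let $\mu$ be a finite positive measure on $\bbC$ with compact, infinite support. We write $p_n$ for its orthonormal polynomials and $\nu_n$ for the measure that puts mass $1/n$ at each zero of $p_n$, counting multiplicity. Computed zeros often sit along a curve at remarkably even intervals. Weak convergence of $\nu_n$ says nothing about this regularity, and our aim is to explain it.

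Consider first a probability measure on $\partial\bbD$ (OPUC), in the notation of \cite{OPUC}. The monic polynomials $\Phi_n$ and their reversals $\Phi_n^*$ obey
\begin{equation}\label{1.1}
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad \Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n ,
\end{equation}
where $\alpha_n\in\bbD$ are the Verblunsky coefficients. Let $b=\limsup\abs{\alpha_n}^{1/n}$, assume $b>0$, and let $\calN$ be a sequence of integers along which
\begin{equation}\label{1.2}
\abs{\alpha_{n-1}}^{1/n}\to b,\qquad \frac1n\sum_{j<n}\abs{\alpha_j}\to0 .
\end{equation}
The second condition is automatic when $b<1$.

\begin{theorem}[Mhaskar--Saff \cite{MhS}]\label{T1.1}
If \eqref{1.2} holds, then along $\calN$ the $\nu_n$ tend to normalized arclength on $\abs z=b$.
\end{theorem}

When $b<1$, Nevai--Totik \cite{NT} showed that
\begin{equation}\label{1.3}
F(z)=\lim_{n\to\infty}z^{-n}\Phi_n(z)=D(0)\,\ol{D(1/\bar z)}^{\,-1}
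\end{equation}
exists and is analytic for $\abs z>b$. Here $D$ is the Szeg\H{o} function.

Simon \cite{Fine1} named equal spacing \emph{clock behavior}. He proved it under the condition $\alpha_n=Cb^n+O((b\Delta)^n)$, with $C\ne0$ and $b,\Delta<1$. By \cite{BLS}, this says that the only singularity of $F$ on $\abs z=b$ is a simple pole at $b$. Finitely many poles were treated in \cite{Fine2,MMS1}. Mart\'inez-Finkelshtein, McLaughlin, and Saff also treated examples with an essential singularity \cite{MMS1}, and analytic weights with finitely many algebraic singularities \cite{MMS2}. These proofs compute the asymptotics of $\Phi_n$ from an exact description of the singularities. Simon left the case of power decay as two open problems \cite[Section~4, (C) and (D)]{Fine1}.

On the real line, and for paraorthogonal polynomials, clock behavior is now known under very weak local hypotheses; see \cite{Lub,ELS}. Those methods work within $O(1/n)$ of the support. The zeros studied here typically lie farther in, and their positions are decided by terms that vanish in the usual scaling limit.

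For other regions in the plane, even the analog of Theorem~\ref{T1.1} is incomplete. Let $\mu$ be area measure on a Jordan domain $G$, so that the $p_n$ are the Bergman polynomials. Eiermann--Stahl \cite{ES} asked where the zeros go when $G$ is a polygon. For the equilateral triangle and the square, they lie on the segments from the center to the vertices \cite{MaS}. Levin--Saff--Stylianopoulos \cite{LSS} (see also \cite{AB}) proved that \emph{some subsequence} of $\nu_n$ tends to the equilibrium measure exactly when the Riemann map $G\to\bbD$ has a singularity on $\partial G$. The full sequence is known to converge if $G$ has a reentrant corner \cite{SS}. Corners across which the Riemann map extends are analyzed in \cite{MW}. We know of no earlier proof, for any convex polygon, that the full sequence tends to the equilibrium measure or that the zeros are equally spaced along the sides.

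We will show that for the bulk of the zeros, the nature of the singularities is irrelevant. Equal spacing along an arc follows from analyticity near that arc alone.

\section{Overview of the Results}\label{s2}

An analytic arc will be open, connected, and nonsingular. We denote its unit tangent by $\tau$.

\begin{definition}
Let $f_n$ be analytic near an analytic arc $\Gamma$, and let $\rho>0$ be continuous on $\Gamma$. The zeros of $f_n$ \emph{form a clock along $\Gamma$ with density $\rho$} if each point of $\Gamma$ has a neighborhood $O$ with the following two properties.
\begin{enumerate}
\item The measures with mass $1/n$ at each zero of $f_n$ converge vaguely on $O$ to the measure $\rho\,\abs{dz}$ on $\Gamma$.
\item Fix an integer $J\ge1$ and $\veps>0$. For a zero $z_0\in O$, put $h=\tau(\zeta)/(n\rho(\zeta))$, where $\zeta$ is the point of $\Gamma$ nearest to $z_0$. Then for all but $o(n)$ of these $z_0$, the disk $\abs{z-z_0}<(J+\frac12)\abs h$ contains exactly $2J+1$ zeros, and they can be labelled so that
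\[
\abs{z_j-z_0-jh}\le\veps/n,\qquad -J\le j\le J .
\]
\end{enumerate}
\end{definition}

Let $\Omega$ be the unbounded component of $\bbC\setminus\supp\mu$. We call an analytic arc $\Gamma$ an \emph{analytic edge} of $\mu$ if each of its points has a neighborhood $O$, cut by $\Gamma$ into two parts $O_+\subset\Omega$ and $O_-$, on which $\mu$ is of one of two types:
\begin{itemize}
\item[(L)] $w\,\abs{dz}$ on $\Gamma$, with $w$ positive and real analytic;
\item[(A)] area measure on $O_-$.
\end{itemize}

\begin{theorem}\label{T2.1}
Let $\Gamma$ be an analytic edge of $\mu$, and suppose $\nu_n\to\nu$ weakly along some subsequence. Then exactly one of the following holds.
\begin{itemize}
\item[{\rm(i)}] $\nu$ vanishes in a neighborhood of $\Gamma$.
\item[{\rm(ii)}] Along that subsequence, the zeros of $p_n$ form a clock along $\Gamma$ with a positive real analytic density.
\end{itemize}
If both sides of $\Gamma$ lie in $\Omega$, then {\rm(ii)} holds.
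\end{theorem}

{\it Remark.} Nothing is assumed about $\mu$ away from $\Gamma$. In particular, there is no Szeg\H{o} condition and no regularity condition.

\smallskip
For OPUC, call a point of the circle $\abs z=b$ \emph{ordinary} if either $b<1$ and $F$ continues analytically through it, or $b=1$ and near it $d\mu=w\,d\theta$ with $w$ positive and real analytic. List the arguments of the zeros of $\Phi_n$ as $0\le\theta_1\le\dots\le\theta_n<2\pi$, and put $\theta_{n+1}=\theta_1+2\pi$. A zero at the origin may be given any argument.

\begin{theorem}\label{T2.2}
Assume \eqref{1.2}, and let $n\to\infty$ in $\calN$. Along every arc of ordinary points, the zeros of $\Phi_n$ form a clock with density $1/(2\pi b)$. If almost every point of $\abs z=b$ is ordinary, then
\begin{equation}\label{2.1}
\sum_{j=1}^n\,\Bigl|\theta_{j+1}-\theta_j-\frac{2\pi}n\Bigr|\to0 .
\end{equation}
\end{theorem}

{\it Remarks.} 1. The singularities may be of any kind, and for \eqref{2.1} they may fill any closed set of measure zero. Example~\ref{E9.1} shows that \eqref{1.2} alone is not enough.

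\smallskip
2. Under their stronger hypotheses, \cite{Fine1,Fine2,MMS1,MMS2} give rates and locate individual zeros. Theorem~\ref{T2.2} allows $o(n)$ exceptions and gives no rate.

\smallskip
Next we decide between (i) and (ii) for domains with corners. Let $G$ be a Jordan domain whose boundary consists of finitely many sides, each a compact piece of an analytic arc, meeting at interior angles in $(0,2\pi)$. At a corner, let $R_1,R_2$ be the Schwarz reflections in the two sides. We call it a \emph{mirror corner} if, for some integer $m\ge1$, its angle is $\pi/m$ and $(R_2R_1)^m$ is the identity. For straight sides, the second condition follows from the first.

\begin{theorem}\label{T2.3}
Let $G$ be as above, and let $\mu$ be area measure on $G$ or arclength on $\partial G$.
\begin{itemize}
\item[{\rm(a)}] If some corner is not a mirror corner, then the full sequence $\nu_n$ tends to the equilibrium measure of $\ol G$. Along each open side, the zeros form a clock with the equilibrium density.
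\item[{\rm(b)}] All corners are mirror corners if and only if the Riemann map $G\to\bbD$ extends analytically to a neighborhood of $\ol G$. In that case, for area measure, every limit point of $\nu_n$ vanishes near each open side.
\end{itemize}
\end{theorem}

Part (b) is essentially known \cite{LSS,MW} and shows that (a) is sharp for area measure. Adding up the exterior angles of a polygon gives

\begin{corollary}\label{C2.4}
The conclusions of Theorem~{\rm\ref{T2.3}(a)} hold for the Bergman polynomials of a polygon if and only if it is neither a rectangle nor a triangle with angles
$(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$, or $(\frac\pi2,\frac\pi3,\frac\pi6)$.
\end{corollary}

Finally, for power decay we obtain spacing estimates with no exceptional zeros.

\begin{theorem}\label{T2.5}
Let $\beta>0$, and suppose that $n^\beta\alpha_n$ has bounded variation and a limit $C\neq0$.
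\begin{itemize}
\item[{\rm(a)}] For each $\delta>0$, $n(\theta_{j+1}-\theta_j)\to2\pi$ uniformly for $\theta_j\in[\delta,2\pi-\delta]$. These zeros have modulus $1-(\beta+o(1))n^{-1}\log n$.
\item[{\rm(b)}] If $\beta>1$, then $\max_{1\le j\le n}\abs{n(\theta_{j+1}-\theta_j)-2\pi}\to0$.
\item[{\rm(c)}] Let $0<c<2\abs C$ and let $n$ be large. The sector $\abs{\arg z}\le cn^{-\beta}$ contains exactly one zero if all $\alpha_j>0$, and none if all $\alpha_j<0$.
\end{itemize}
\end{theorem}

{\it Remark.} This applies to $\alpha_n=(n+2)^{-\beta}$. Part (b) answers problem (C) of \cite{Fine1}. For $\beta<1$, parts (a) and (c) answer problem (D), and show that the single zero predicted there depends on the sign of the coefficients. The gap for paraorthogonal polynomials was studied by Simanek \cite{Sk}.

\smallskip
Three ideas enter the proofs of Theorems~\ref{T2.1}--\ref{T2.3}. First, reflecting the function of the second kind writes $p_n=A_n+B_n$ near $\Gamma$. The jump relation behind this is familiar from the Riemann--Hilbert method \cite{FIK}, and Schwarz reflection is an established tool for Bergman polynomials \cite{LSS,MW}. We never find the asymptotics of the two terms. Instead, orthogonality forces the exponential growth rate of each to be harmonic, unless that term is negligible (Section~\ref{s5}).

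Second, harmonic growth rates already imply a clock (Section~\ref{s4}). The difficulty is that $A_n$ and $B_n$ may have $o(n)$ zeros of their own, in unknown positions. We control their effect by the $L^2$ bound for Cauchy integrals on Lipschitz graphs.

Third, if $p_n$ is exponentially small inside $G$, repeated reflection at a corner produces an exponentially small function on a sector wider than the exterior angle. This forces a symmetry of the corner (Section~\ref{s7}).

Section~\ref{s3} fixes notation, and Sections~\ref{s6} and \ref{s8} prove Theorems~\ref{T2.2} and \ref{T2.5}.

\section{Growth Functions}\label{s3}

Call a sequence $f_n$ of analytic functions on a connected open set \emph{tame} if $\abs{f_n}\le e^{Cn}$ on each compact subset, with $C$ depending on the subset. Along a subsequence, $n^{-1}\log\abs{f_n}$ then converges in $L^1_{\rm loc}$ to a subharmonic function, or locally uniformly to $-\infty$ \cite[Theorem~4.1.9]{Hor}. We denote the limit by $[f]$. It suffices to prove our conclusions along a further subsequence of any given subsequence, so we will assume without comment that such limits exist.

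We use the following rules.
\begin{itemize}
\item[(G1)] $\limsup\,\sup_K n^{-1}\log\abs{f_n}\le\sup_K[f]$ for compact $K$. Hence, by Cauchy estimates, $[f']\le[f]$.
\item[(G2)] $[fg]=[f]+[g]$ and $[f+g]\le\max([f],[g])$. The latter is an equality at each point where $[f]\ne[g]$.
\item[(G3)] If $[f]\not\equiv-\infty$, the measures with mass $1/n$ at the zeros of $f_n$ converge vaguely to $(2\pi)^{-1}\Delta[f]$.
\end{itemize}
Rule (G1) is Hartogs' lemma, part of the theorem just cited, and (G3) is continuity of $\Delta$ on distributions. For (G2), recall that an inequality between subharmonic functions holds everywhere if it holds almost everywhere. The equality case follows by writing $f=(f+g)-g$, and likewise for $g$.

\section{Zeros of a Sum of Two Terms}\label{s4}

\begin{theorem}\label{T4.1}
Let $A_n,B_n$ be tame near an analytic arc $\Gamma$. Suppose that $[A]$ and $[B]$ are harmonic, and that $y=[A]-[B]$ obeys $y=0$ and $\nabla y\ne0$ on $\Gamma$. Then the zeros of $A_n+B_n$ form a clock along $\Gamma$ with density $\abs{\nabla y}/2\pi$.

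Moreover, let $x+iy$ be a local conformal coordinate and let $\veps>0$. In any compact interval of the coordinate patch, the set of $x$ that are not within $(\pi+\veps)/n$ of the first coordinate of a zero has measure $o(1)$.
\end{theorem}

Write $\bbD(z,r)$ for the closed disk with center $z$ and radius $r$. We need the following form of the boundedness of the Cauchy integral.

\begin{theorem}[Coifman--McIntosh--Meyer \cite{CMM}, David \cite{Dav}]\label{T4.2}
There is an absolute constant $C$ with the following property. Let $\gamma$ be the graph of a function with Lipschitz constant at most $1$. Let $\sigma$ be a compactly supported positive measure on $\bbC$ with bounded density, such that $\sigma(\bbD(z,r))\le r$ for all $z,r$. Then
\[
\int_\gamma\Bigl|\int\frac{f(\zeta)\,d\sigma(\zeta)}{z-\zeta}\Bigr|^2\abs{dz}\le C\int\abs f^2\,d\sigma .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T4.1}]
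The assertions are local and conformally invariant, so we work in the coordinate $z=x+iy$. Fix a disk $\Delta_0$ centered on the real axis and relatively compact in the coordinate patch. Let $O=I\times(-d,d)$ be a rectangle relatively compact in $\Delta_0$. By (G2), $[A+B]=[B]+\max(y,0)$. So (G3) gives property (1) of a clock, and
\begin{equation}\label{4.1}
\#\{\text{zeros of $A_n+B_n$ in $O$}\}=\frac{n\abs I}{2\pi}+o(n).
\end{equation}
We will find this many zeros with property (2).

\step{1}{Removing the zeros of $A_n$ and $B_n$}
Let $\zeta_i$ be the zeros of $A_nB_n$ in $\Delta_0$, with multiplicity, and let $\sigma=n^{-1}\sum\delta_{\zeta_i}$. By (G3), $\eta=\sigma(\bbC)\to0$. Write
\[
v=\frac1n\log\Bigl|\frac{A_n}{B_n}\Bigr|=y+e_n+\frac1n\sum_i\pm\log\abs{z-\zeta_i},
\]
with $e_n$ harmonic in $\Delta_0$. Since $e_n\to0$ in $L^1(\Delta_0)$, both $e_n$ and $\nabla e_n$ tend to zero locally uniformly.

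\step{2}{Smoothing}
Put $\kappa=(\eta+n^{-1})^{1/2}$, so that $\kappa\to0$ and $\eta/\kappa\to0$. Let $r_i$ be the largest $r$ with $\sigma(\bbD(\zeta_i,r))\ge\kappa r$. Then $(n\kappa)^{-1}\le r_i\le\eta/\kappa$. Put
\[
E=\bigcup_i\bbD(\zeta_i,2r_i).
\]
The Vitali selection gives disjoint disks $\bbD(\zeta_k,r_k)$ whose fourfold dilates cover $E$. Their radii sum to at most $\eta/\kappa$. Hence the projection of $E$ on the real axis has measure $o(1)$.

Spread the mass at each $\zeta_i$ uniformly over $\bbD(\zeta_i,r_i)$. This changes $\sigma$ into a measure $\tilde\sigma$, and $v$ into a $C^1$ function $\tilde v$. By the mean value property, $\tilde v=v$ off $E$. We claim that
\begin{equation}\label{4.2}
\tilde\sigma(\bbD(z,r))\le20\kappa r\qquad\text{for all }z,r.
\end{equation}
For $k\ge0$, consider those $i$ for which $r_i\le2^kr$ and $\bbD(\zeta_i,r_i)$ meets $\bbD(z,r)$. These $\zeta_i$ lie within $2^{k+2}r$ of any one of them. By maximality of $r_i$, their total mass is at most $2^{k+2}\kappa r$. If $r_i>2^{k-1}r$, at most a fraction $4^{1-k}$ of the mass at $\zeta_i$ lands in $\bbD(z,r)$. Summing over $k$ gives \eqref{4.2}.

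Since $\int_0^1\min(\eta,20\kappa r)\,dr/r\to0$, the smoothed potentials tend to zero uniformly on $\ol O$. Therefore
\[
\delta_n=\sup_{\ol O}\abs{\tilde v-y}\to0 .
\]

\step{3}{A graph that follows the level set}
Let $\phi(t)=\max(-1,\min(t,1))$. Solve
\[
Y'(x)=-\phi\bigl(n\tilde v(x+iY(x))\bigr)
\]
with $Y=0$ at the left end of $I$. When $\abs Y>\delta_n$, $Y'$ and $Y$ have opposite signs. So the solution exists on all of $I$ and $\abs Y\le\delta_n$. Also $\abs{Y'}\le1$.

Put $G_n(x)=\abs{\nabla(\tilde v-y)(x+iY(x))}$. The modulus of $\nabla(\tilde v-y-e_n)$ is that of the Cauchy transform of $f\tilde\sigma$ for some $f$ with $\abs f\le1$. By \eqref{4.2} and Theorem~\ref{T4.2},
\begin{equation}\label{4.3}
\int_IG_n^2\,dx\le C\eta+o(1)\to0 .
\end{equation}
Let $\psi(x)=\tilde v(x+iY(x))$. Where $\abs\psi>1/n$, we have $Y'=-\operatorname{sgn}\psi$, and so $\abs\psi'\le-1+2G_n$. The function $(\abs\psi-1/n)_+$ is nonnegative and starts at a value at most $\delta_n$. Integrating its derivative gives
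\[
\bigl|\{x\in I:\abs{\psi(x)}>1/n\}\bigr|\le\delta_n+2\int_IG_n\,dx\to0 .
\]
Thus there are sets $X_n\subset I$ with $\abs{I\setminus X_n}\to0$ such that, uniformly for $x\in X_n$, the point $z=x+iY(x)$ obeys
\begin{equation}\label{4.4}
z\notin E,\qquad\abs{v(z)}\le1/n,\qquad\nabla(v-y)(z)=o(1).
\end{equation}

\step{4}{The local picture}
Let $z$ be such a point. No $\zeta_i$ lies within $2/(n\kappa)$ of $z$. If $\bbD(z,r)$ contains some $\zeta_i$, then $r>r_i$, so $\sigma(\bbD(z,r))\le\sigma(\bbD(\zeta_i,2r))\le2\kappa r$. Hence $\int\abs{z-\zeta}^{-2}d\sigma(\zeta)\le2n\kappa^2$. For fixed $R$, $\abs\xi\le R$, and $n$ large,
\[
\int\Bigl|\frac1{z+\xi/n-\zeta}-\frac1{z-\zeta}\Bigr|\,d\sigma(\zeta)\le4R\kappa^2\to0 .
\]
So $\nabla(v-y)=o(1)$ on all of $\bbD(z,R/n)$. On this disk $A_n$ and $B_n$ do not vanish, and the logarithmic derivative of $A_n/B_n$ is $n(-i+o(1))$. By \eqref{4.4},
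\[
\frac{A_n}{B_n}\Bigl(z+\frac\xi n\Bigr)=c\,e^{-i\xi}(1+o(1)),\qquad e^{-1}\le\abs c\le e ,
\]
where $c=A_n(z)/B_n(z)$. By Rouch\'e's theorem, the zeros of $A_n+B_n$ with $\xi$ bounded are simple and lie at $\xi_0+2\pi j+o(1)$, $j\in\mathbb Z$, where $\abs{\Real\xi_0}\le\pi$ and $\abs{\Ima\xi_0}\le1$.

So every $x\in X_n$ is within $(\pi+o(1))/n$ of the real part of a zero with property (2). This proves the last assertion of the theorem. It also shows that there are at least $n\abs I/2\pi-o(n)$ such zeros, all within $o(1)$ of $I$. Comparison with \eqref{4.1} completes the proof.
\end{proof}

{\it Remark.} A covering lemma of Cartan type cannot replace Step~3. To cover the set where a sum of $m$ Cauchy kernels exceeds $n$, one may need disks of total radius of order $m\sqrt{\log m}/n$ \cite{AE}, and we only know that $m=o(n)$.

\section{Zeros Near an Analytic Edge}\label{s5}

In this section, we prove Theorem~\ref{T2.1}. The zeros of $p_n$ lie in the convex hull of $\supp\mu$. The norm of the monic orthogonal polynomial is at most $C^n$, by comparison with $z^n$. It is at least $c^n$, by Jensen's inequality applied to a piece of $\mu$ near the edge, since that piece has a locally bounded logarithmic potential. So $p_n$ is tame on $\bbC$, and
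\[
U(z)=[p](z)=\text{const}+\int\log\abs{z-\zeta}\,d\nu(\zeta).
\]
Define the function of the second kind
\[
q_n(z)=\int\frac{\ol{p_n(\zeta)}}{z-\zeta}\,d\mu(\zeta).
\]
Since $(p_n(z)-p_n(\zeta))/(z-\zeta)$ has degree $n-1$ in $\zeta$, orthogonality gives
\begin{equation}\label{5.1}
p_n(z)q_n(z)=\int\frac{\abs{p_n(\zeta)}^2}{z-\zeta}\,d\mu(\zeta).
\end{equation}
In particular,
\begin{equation}\label{5.2}
\abs{q_n(z)}+\abs{p_n(z)q_n(z)}\le C/\dist(z,\supp\mu).
\end{equation}
The first lemma is standard in substance; compare \cite{Wid}.

\begin{lemma}\label{L5.1}
On $\Omega$, $U$ is harmonic and positive, and $[q]=[q']=-U$.
\end{lemma}

\begin{proof}
By \eqref{5.2}, $[pq]\le0$ on $\Omega$. By \eqref{5.1}, $\abs{zp_nq_n-1}\le\frac12$ for large $\abs z$, uniformly in $n$. So $[pq]\equiv0$ by the maximum principle. Thus $[q]=-U$, and $U$ is harmonic. Since $[q]\le0$ and $U$ is not constant, $U>0$.

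For large $\abs z$, $q_n$ has no zeros, so $q_n'/(nq_n)\to-2\partial U\not\equiv0$ there. Hence the nonpositive subharmonic function $[q']+U$ vanishes for large $\abs z$, and therefore on $\Omega$.
\end{proof}

Fix a point of $\Gamma$ and a small simply connected neighborhood $O$ that is symmetric under the Schwarz reflection $z\mapsto z^*$ in $\Gamma$. Write $f^\#(z)=\ol{f(z^*)}$ for analytic $f$, and $V^*(z)=V(z^*)$ for real-valued $V$. Put
\[
Q_n=q_n\ \text{ in case (L)},\qquad Q_n=\partial q_n\ \text{ in case (A)},
\]
and let $M=\max(U,0)$.

\begin{lemma}\label{L5.2}
The restrictions of $Q_n$ to $O_\pm$ continue to tame sequences $Q_n^\pm$ on $O$. There is a nonvanishing analytic function $W$, independent of $n$, with
\begin{equation}\label{5.3}
Q_n^+-Q_n^-=Wp_n^\#\quad\text{on }O.
\end{equation}
Moreover, $[Q^+]=-U=-M$ on $O_+$, and $[Q^-]\le-M$ on $O_-$.
\end{lemma}

\begin{proof}
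The statement on $O_+$ is Lemma~\ref{L5.1}.

In case (L), write $w\abs{dz}=\omega(z)\,dz$ on $\Gamma$, with $\omega$ analytic and nonvanishing on $O$. On $\Gamma$ we have $\bar p_n=p_n^\#$. So the Sokhotski--Plemelj formula gives \eqref{5.3} on $\Gamma$ with $W=\pm2\pi i\omega$, and this relation defines the continuations. Locally in $O$, they are bounded by $C/\dist(z,\Gamma)+e^{Cn}$. The submean inequality for $\log\abs{Q_n^\pm}$ then shows that they are tame. The bound on $O_-$ follows from \eqref{5.2}.

In case (A), let $P_n$ be the primitive of $p_n$ vanishing at a fixed point of $O_-$. The function $q_n$ is continuous on $O$, and $\bar\partial q_n=\pi\bar p_n$ on $O_-$. Thus $k_n=q_n-\pi\bar P_n$ is analytic on $O_-$, and $q_n-k_n=\pi P_n^\#$ on $\Gamma$. By Morera's theorem, $q_n|_{O_+}$ and $k_n$ continue to $O$. They are tame because $p_n$ is. Differentiation gives \eqref{5.3}, where $W$ is $\pi$ times the derivative of the Schwarz function $\ol{z^*}$.

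Finally, $\int_{O_-}\abs{p_n}^2\le1$. So $p_n$, and with it $P_n$, $q_n$, and $k_n$, are bounded uniformly in $n$ on compact subsets of $O_-$. Thus $M=0$ and $[Q^-]\le0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.1}]
Let $V_\pm=[Q^\pm]$. For $z\in O_\pm$, Lemma~\ref{L5.2} and (G2) give
\[
V_\pm(z)\le-M(z),\qquad V_\pm(z^*)\le\max\bigl(V_\mp(z^*),U(z)\bigr)\le M(z).
\]
So $V_\pm+V_\pm^*\le0$ on $O_\pm$. These sums are symmetric and subharmonic (or identically $-\infty$). Hence
\begin{equation}\label{5.4}
V_\pm+V_\pm^*\le0\quad\text{on }O.
\end{equation}
By the maximum principle, each of the two sums is either negative throughout $O$ or identically zero. In the latter case, $V_\pm=-V_\pm^*$ is both subharmonic and superharmonic, so it is harmonic.

By \eqref{5.3}, $p_n=A_n+B_n$, where
\[
A_n=(Q_n^+/W)^\#,\qquad B_n=-(Q_n^-/W)^\# .
\]
Thus $[A]=V_+^*$ and $[B]=V_-^*$. By \eqref{5.4}, $V_\pm\le0$ on $\Gamma$, and so $U\le0$ on $\Gamma$. As $U$ is upper semicontinuous and positive on $O_+$, we get
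\begin{equation}\label{5.5}
U=0\text{ on }\Gamma,\qquad U(z)\to0\text{ as $z\to\Gamma$ from }O_+ .
\end{equation}
Now $V_+=-U$ on $O_+$, so upper semicontinuity gives $V_+=0$ on $\Gamma$. Hence $V_++V_+^*\equiv0$. It follows that $[A]$ is harmonic, zero on $\Gamma$, and positive on $O_+$.

Suppose $V_-+V_-^*<0$. Then $[B]<[A]$ on $\Gamma\cap O$, and hence nearby. There $U=[A]$ is harmonic, so $\nu$ vanishes near $\Gamma\cap O$.

Suppose instead $V_-+V_-^*\equiv0$. Then $[B]$ is harmonic, odd under reflection, and nonpositive on $O_+$. So $[A]-[B]$ vanishes on $\Gamma$ and is positive on $O_+$. By Hopf's lemma, its gradient does not vanish on $\Gamma$. Theorem~\ref{T4.1} now gives a clock along $\Gamma\cap O$ with a positive analytic density. We note for later that in this case
\begin{equation}\label{5.6}
U=\max([A],[B])\ge0\quad\text{on }O.
\end{equation}

Which case occurs is determined by $\nu$, and so is the density. Each case holds on an open subset of the connected set $\Gamma$, so one of them holds on all of $\Gamma$. If $O_-\subset\Omega$, the argument for $V_+$ also applies to $V_-$, and we are in the second case.
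\end{proof}

\section{Clock Theorems Under Root Asymptotics}\label{s6}

\begin{proof}[Proof of Theorem~\ref{T2.2}]
Let $b=1$. An arc of ordinary points is an analytic edge, and Theorem~\ref{T1.1} excludes alternative (i) of Theorem~\ref{T2.1}. So there is a clock with density $1/2\pi$. In the proof above, $[A]-[B]$ is then harmonic, vanishes on the arc, and has normal derivative $1$. Hence it equals $\log\abs z$.

Let $b<1$. By \eqref{1.1}, $\abs{\Phi_j^*}\le\prod_k(1+\abs{\alpha_k})<\infty$ on $\ol\bbD$, and
\begin{equation}\label{6.1}
\Phi_n(z)=z^n-\sum_{j<n}\bar\alpha_jz^{n-1-j}\Phi_j^*(z).
\end{equation}
So $[\Phi]\le\log b$ for $\abs z<b$. Since $\abs{\Phi_n(0)}=\abs{\alpha_{n-1}}$, \eqref{1.2} and (G1) give $[\Phi](0)\ge\log b$. Thus $[\Phi]=\log b$ for $\abs z<b$.

Take a small disk about an ordinary point on which $F$ is analytic. Put $A_n=z^nF$ and $B_n=\Phi_n-A_n$, so that $[A]=\log\abs z$. For $\abs z<b$, (G2) gives $[B]=\log b$. For $\abs z>b$, \eqref{6.1} gives
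\[
B_n=\sum_{j\ge n}\bar\alpha_jz^{n-1-j}\Phi_j^*,
\]
so $[B]\le\log b$. By the maximum principle, $[B]\equiv\log b$ on the disk.

In both cases, then, Theorem~\ref{T4.1} applies with $y=\log(\abs z/b)$ and $x=-\arg z$. This gives the clock. If almost every point is ordinary, the last assertion of that theorem shows that for each $\veps>0$,
\[
\sum_j\Bigl(\theta_{j+1}-\theta_j-\frac{2\pi+2\veps}n\Bigr)_+\to0 .
\]
Hence $\sum_j(\theta_{j+1}-\theta_j-2\pi/n)_+\to0$. Since $\sum_j(\theta_{j+1}-\theta_j-2\pi/n)=0$, \eqref{2.1} follows.
\end{proof}

\section{Domains With Corners}\label{s7}

Here we prove Theorem~\ref{T2.3}. Let $\Psi$ map $\Omega$ conformally onto the exterior of the disk, fixing $\infty$, and let $g=\log\abs\Psi$. Let $U=[p]$ along any subsequence. Each open side is an analytic edge, so \eqref{5.5} holds there. The maximum principle, which tolerates finitely many exceptional boundary points, gives
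\[
U=g\text{ on }\Omega,\qquad U\le0\text{ on }G.
\]
So either $U\equiv0$ on $G$ or $U<0$ on $G$.

\begin{proposition}\label{P7.1}
If $U<0$ on $G$, then every corner is a mirror corner.
\end{proposition}

\begin{proof}
Put the corner at $0$. Let the sides $\Gamma_1,\Gamma_2$ leave it in the directions $\arg z=0$ and $\arg z=\vt$, with $G$ between them.

We use two elementary estimates. Near $0$, $\Omega$ lies in a sector of opening slightly more than $2\pi-\vt$. Comparison with a harmonic function on that sector gives
\begin{equation}\label{7.1}
g(z)\le C_s\abs z^{s}\qquad\text{for each }0<s<\pi/(2\pi-\vt).
\end{equation}
Next, let $V<0$ be subharmonic on a truncated sector of opening $\Theta$, in the plane or on the Riemann surface of $\log z$. Then, near $0$ in each strictly smaller sector,
\begin{equation}\label{7.2}
V(z)\le-c\abs z^{\pi/\Theta}
\end{equation}
for some $c>0$. This is Hopf's lemma, after a power map onto a half disk.

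\step{1}{Reentrant corners}
This case is due to Saff--Stylianopoulos \cite{SS}. If $\vt>\pi$, then $U\le C\abs z$ on $\Omega$ by \eqref{7.1}. By \eqref{7.2}, $U\le-c\abs z^s$ on a sector inside $G$, for some $s<1$. So $U$ has negative means over small circles about $0$. But $U(0)\ge0$ by upper semicontinuity, a contradiction. From now on, $\vt\le\pi$.

\step{2}{A functional equation}
The reflections $R_1,R_2$ and the analytic map
\[
T(z)=R_2R_1(z)=e^{2i\vt}z+O(z^2)
\]
are defined near $0$. We lift them to the Riemann surface of $\log z$, so that $T$ adds $2\vt+o(1)$ to the argument.

A statement holds \emph{on $(a,a')$} if, for each $\veps>0$, it holds on $\{a+\veps<\arg z<a'-\veps,\ 0<\abs z<r\}$ for some $r>0$ independent of $n$. Call a sequence $f_n$ \emph{small} if it is tame and $[f]<0$. Sums of small sequences are small. We now drop the index $n$.

By Lemma~\ref{L5.1}, $[Q]=-g$ on $\Omega$. So $Q|_\Omega$ has two small lifts: $Q_{(0)}$ on $(\vt-2\pi,0)$ and $Q_{(1)}$ on $(\vt,2\pi)$. Let $H=Q|_G$. As in the proof of Lemma~\ref{L5.2}, $H$ is analytic and $[H]\le0$ on $G$. By \eqref{5.3}, $H$ continues across the two sides, with
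\begin{align}
H&=Q_{(0)}-W_1\,\ol{p\circ R_1}&&\text{on }(-\vt,0),\label{7.3}\\
H&=Q_{(1)}-W_2\,\ol{p\circ R_2}&&\text{on }(\vt,2\vt).\label{7.4}
\end{align}
The explicit formulas for $W$ show that $W_1,W_2$ are analytic and nonzero in a full neighborhood of $0$. Formulas \eqref{7.3} and \eqref{7.4} hold right up to the sides, and the reflected points lie in $G$, where $U<0$. So $[H]<0$ beyond the sides. By the maximum principle, $H$ is small on $(-\vt,2\vt)$.

Define
\[
Sf=\frac{W_1}{W_2\circ T}\,f\circ T .
\]
Then $[Sf]=[f]\circ T$. In particular, if $f$ is small on $(a,a')$, then $Sf$ is small on $(a-2\vt,a'-2\vt)$. Since $R_2T=R_1$, we can eliminate $p$ between \eqref{7.3} and \eqref{7.4}:
\begin{equation}\label{7.5}
H-SH=Q_{(0)}-SQ_{(1)}\qquad\text{on }(-\vt,0).
\end{equation}

\step{3}{Widening the sector}
Let $m\ge1$ be the integer with
\[
m\vt\le\pi<(m+1)\vt .
\]
The sequence $S^jQ_{(1)}$ is small on $((1-2j)\vt,\,2\pi-2j\vt)$. For $1\le j\le m-1$, this interval contains $(-\vt,2\vt)$. Hence
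\[
f=H+\sum_{j=1}^{m-1}S^jQ_{(1)}
\]
is small on $(-\vt,2\vt)$. By \eqref{7.5} and telescoping,
\begin{equation}\label{7.6}
f=Sf+Q_{(0)}-S^mQ_{(1)}\qquad\text{on }(-\vt,0).
\end{equation}
The last two terms are small on $((1-2m)\vt,0)$, because $m\vt\le\pi$. If $f$ is small on $(a,2\vt)$, then $Sf$ is small on $(a-2\vt,0)$. So $m-1$ applications of \eqref{7.6} continue $f$ to a small sequence on $((1-2m)\vt,2\vt)$. The opening of this sector is
\[
(2m+1)\vt>2\pi-\vt .
\]

\step{4}{Conclusion}
By \eqref{7.2}, there is $s<\pi/(2\pi-\vt)$ such that $[f]$ and $[Sf]$ are at most $-c\abs z^s$ in a thin truncated sector $\Sigma$ about $\arg z=-\vt/2$. By \eqref{7.1} and \eqref{7.6}, after shortening $\Sigma$,
\[
[Q_{(0)}-S^mQ_{(1)}]<-g=[Q_{(0)}]\quad\text{on }\Sigma .
\]
By (G2), $[S^mQ_{(1)}]=[Q_{(0)}]$, that is, $g\circ T^m=g$ on $\Sigma$. So $\Psi\circ T^m/\Psi$ is constant on $\Sigma$. Since $\Psi$ extends continuously to the Jordan curve $\partial G$, letting $z\to0$ shows that the constant is $1$. As $\Psi$ is injective, $T^m$ is the identity as a germ in the plane. Its derivative at $0$ is $e^{2im\vt}$, and $0<m\vt\le\pi$. So $\vt=\pi/m$.
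\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2.3}]
(a) By Proposition~\ref{P7.1}, every limit $U$ equals $g$ on $\Omega$ and $0$ on $G$. By (G3), every limit point of $\nu_n$ is the equilibrium measure. This measure charges each side, so Theorem~\ref{T2.1} gives the clock.

(b) At a mirror corner, $R_1$ and $R_2$ generate a finite group of germs. The average of $(d\gamma)^{-1}\circ\gamma$ over the elements $\gamma$ of this group, where $d\gamma$ is the linear part at the corner, is a conformal coordinate $\zeta$ in which the group acts linearly. In that coordinate, $G$ is a sector of angle $\pi/m$. By Schwarz reflection, the Riemann map $\varphi$ is an analytic function of $\zeta^m$. So if all corners are mirror corners, $\varphi$ extends past $\ol G$.

Conversely, suppose $\varphi$ extends, and let $\mu$ be area measure. For $z'$ in a small disk in $G$, the Bergman kernel
\[
K(z,z')=\frac{\varphi'(z)\ol{\varphi'(z')}}{\pi(1-\varphi(z)\ol{\varphi(z')})^2}
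\]
is analytic and uniformly bounded for $z$ in a fixed neighborhood of $\ol G$. By the Bernstein--Walsh theorem, it is within $O(e^{-cn})$ on $\ol G$ of a polynomial of degree less than $n$. Hence $p_n(z')=\int_Gp_n\ol{K(\cdot,z')}\,d\mu=O(e^{-cn})$, and every limit $U$ is negative on $G$. By Proposition~\ref{P7.1}, all corners are mirror corners. By \eqref{5.6}, alternative (i) holds on each side.
\end{proof}

\section{Clock Theorems for Power Decay}\label{s8}

In this section, we prove Theorem~\ref{T2.5}. The two competing terms will now come from the recursion, by the usual diagonalization for coefficients of bounded variation. For $\abs z\le1$, put $u_j=\Phi_j/\Phi_j^*$. Then $\abs{u_j}\le1$, $u_0=1$, and
\[
u_{j+1}=M_j(u_j),\qquad M_j(u)=\frac{zu-\bar\alpha_j}{1-\alpha_jzu}.
\]
Since $\Phi_n(0)\neq0$ for large $n$, we may assume $z\ne0$. Put $\ell=-\log\abs z$.

\begin{proof}[Proof of Theorem~\ref{T2.5}{\rm(a),(b)}]
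Let $\calR=\{0<\abs z\le1,\ \abs{1-z}\ge\delta_n\}$, where $\delta_n$ is a small constant for (a) and $\delta_n=1/n$ for (b). Let $N=\lfloor n/\log^2n\rfloor$. In both cases $N^{-\beta}/\delta_n\to0$. Error terms below are uniform in $z\in\calR$ and $N\le j\le n$.

\step{1}{Diagonalization}
The fixed points of $M_j$ are $s_j$ and $1/t_j$, where
\[
s_j=-\frac{\bar\alpha_j}{d_j},\qquad t_j=\frac{\alpha_jz}{d_j},\qquad
d_j=\frac{1-z}2\biggl(1+\sqrt{1+\frac{4\abs{\alpha_j}^2z}{(1-z)^2}}\,\biggr).
\]
Both $s_j$ and $t_j$ are $o(1)$. Put
\[
c_j=\frac{u_j-s_j}{1-t_ju_j},\qquad\lambda_j=M_j'(s_j)=\frac{z(1-\abs{\alpha_j}^2)}{(1-\alpha_jzs_j)^2}.
\]
The map $u\mapsto(u-s_j)/(1-t_ju)$ conjugates $M_j$ to multiplication by $\lambda_j$. Therefore
\begin{equation}\label{8.1}
c_{j+1}=\lambda_jc_j+O\bigl(\abs{\alpha_{j+1}-\alpha_j}/\abs{1-z}\bigr).
\end{equation}

On the disk about $z$ of radius $\abs{1-z}/2$, $\log(\lambda_j/z)$ is analytic and $O(\abs{\alpha_j}^2/\abs{1-z})$. Its real part vanishes on the unit circle, where $M_j$ is a disk automorphism with an interior fixed point. Hence
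\begin{equation}\label{8.2}
z\lambda_j'/\lambda_j=1+o(1),\qquad\log\abs{\lambda_j}=-\ell(1+o(1)).
\end{equation}
The first relation is a Cauchy estimate. The second is immediate if $1-\abs z\ge\abs{1-z}/4$, and otherwise follows by integrating radially from the circle.

\step{2}{Summing the errors}
Let
\[
\Lambda_j=\prod_{N\le k<j}\lambda_k,\qquad a_j=\frac{j^{-\beta}}{\abs{1-z}\,\abs{\Lambda_j}} .
\]
By hypothesis, $\abs{\alpha_j-\alpha_{j-1}}=O(j^{-\beta}(j^{-1}+e_j))$ with $e_j\ge0$ summable. So \eqref{8.1} gives
\[
\frac{c_n}{\Lambda_n}-c_N=O\Bigl(\sum_{N<j\le n}a_j(j^{-1}+e_j)\Bigr).
\]
Fix $L\ge4\beta+4$. By \eqref{8.2}, the terms with $j\ell\le L$ contribute $O(e^{2L}N^{-\beta}/\delta_n)=o(1)$. If $j\ell>L$, then
\[
a_{j+1}/a_j\ge e^{\ell/2-\beta/j}\ge e^{L/(4j)},
\]
so $a_j\le a_n(j/n)^{L/4}$. These terms contribute at most $a_n(4/L+o(1))$. Now $L$ is arbitrary, $a_n$ is comparable to $\abs{s_n/\Lambda_n}$, and $c_N=u_N+o(1)$. Thus
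\begin{equation}\label{8.3}
c_n+s_n=\Lambda_n(u_N+o(1))+s_n(1+o(1)).
\end{equation}
The left side equals $u_n(1-s_nt_n)/(1-t_nu_n)$, so it has the same zeros as $\Phi_n$. At a zero, $\abs{\Lambda_n}\ge\abs{s_n}/2$, and hence $\ell=O(n^{-1}\log n)$.

\step{3}{The factor $u_N$}
If $\ell=O(n^{-1}\log n)$, then $N\ell\to0$. We claim that $\abs{u_N}\to1$ uniformly in this part of $\calR$. Fix a large $N_0$. Since $u_{N_0}$ is a finite Blaschke product, $\abs{u_{N_0}}\to1$ as $\abs z\to1$.

In case (a), Step~1 applies for all $j\ge N_0$, with $o(1)$ replaced by $O(N_0^{-\beta})$. Iterating \eqref{8.1} from $N_0$ to $N$ gives $\abs{u_N}\ge1-o(1)-O(N_0^{-\beta})$. In case (b), $u_{j+1}=zu_j+O(\abs{\alpha_j})$, so
\begin{equation}\label{8.4}
\abs{u_k}\ge\abs z^k\abs{u_{N_0}}-O(N_0^{1-\beta}),\qquad k\ge N_0,\ \abs z\le1 .
\end{equation}
Letting $N_0\to\infty$ proves the claim.

Also, $n\ell\to\infty$ uniformly over the zeros under consideration. In case (b), this follows from \eqref{8.4} with $k=n$, which also shows that all zeros lie in $\calR$. In case (a), \eqref{8.3} gives $\abs{\Lambda_n/s_n}\to1$ at the zeros. So $n\ell=(\beta+o(1))\log n$, which is the assertion about moduli.

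\step{4}{The clock}
Let $Z_n=\Lambda_nu_N/s_n$. Consider the part of $\calR$ where $n\ell$ tends to infinity and is $O(\log n)$. There $s_n'/s_n=O(1/\abs{1-z})=o(n)$, and $u_N'=o(n)$ by the Schwarz--Pick lemma. By \eqref{8.2},
\begin{equation}\label{8.5}
zZ_n'/Z_n=n(1+o(1)).
\end{equation}
At a zero $z_0$, \eqref{8.3} gives $Z_n(z_0)=-1+o(1)$. So $(c_n+s_n)/s_n$, evaluated at $z_0e^{i\xi/n}$, tends to $1-e^{i\xi}$ locally uniformly in $\xi$. By Hurwitz's theorem, the zeros within $O(1/n)$ of $z_0$ are simple and lie at $z_0e^{2\pi ij/n}+o(1/n)$, $j\in\mathbb Z$.

It remains to exclude zeros with nearby arguments and different moduli. Let $z_1$ be a zero with $\abs{\arg(z_1/z_0)}\le4\pi/n$. Integrate \eqref{8.5} along the segment from $\log z_0$ to $\log z_1$ and take real parts. The result is
\[
n\log\abs{z_1/z_0}=o(1)+o\bigl(n\abs{\log(z_1/z_0)}\bigr).
\]
So $n\log\abs{z_1/z_0}\to0$, and $z_1$ is one of the zeros already found.
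\end{proof}

Since $\min_{j<n}\abs{\alpha_j}=(\abs C+o(1))n^{-\beta}$ when no $\alpha_j$ vanishes, part (c) follows from

\begin{proposition}\label{P8.1}
Let $0<a<1$. If $\alpha_0,\dots,\alpha_{n-1}\in[a,1)$, then $\Phi_n$ has exactly one zero with $\abs{\arg z}\le2\arctan a$, and it lies in $(0,1)$. If the signs of all the $\alpha_j$ are reversed, there is no zero in this sector.
\end{proposition}

\begin{proof}
Run the recursion backwards from $0$:
\[
v_{n-1}=\frac{\alpha_{n-1}}z,\qquad v_j=\frac1z\,\frac{v_{j+1}+\alpha_j}{1+\alpha_jv_{j+1}} .
\]
For $0<\abs z<1$, $\Phi_n(z)=0$ exactly when $v_0=1$. The zeros for the reversed signs are given by $v_0=-1$.

The map $v\mapsto(v+\alpha)/(1+\alpha v)$ preserves the upper half-plane. Its real part is negative only on the open disk with diameter $[-1/\alpha,-\alpha]$, and that disk lies in $\abs{\arg v}>\frac\pi2+2\arctan\alpha$. If $0<\arg(1/z)\le2\arctan a$, induction therefore gives $0\le\arg(zv_j)\le\pi/2$ for all $j$. So $0<\arg v_0<\pi$ and $v_0\neq\pm1$. By symmetry, zeros in the sector must be real.

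For $z>0$, induction gives $v_0>0$ and $dv_0/dz<0$. So $v_0=-1$ has no solution, and $v_0=1$ has at most one, which is simple. It exists because $\Phi_n(0)=-\alpha_{n-1}<0$ and $\Phi_n(1)=\prod_{j<n}(1-\alpha_j)>0$.
\end{proof}

\section{Comments}\label{s9}

We first show that Theorem~\ref{T2.2} needs some hypothesis beyond \eqref{1.2}.

\begin{example}\label{E9.1}
Fix $b\in(0,1)$ and let $\alpha_{k-1}=b^k\xi_k$. Take $\xi_k=k^{-2}$, except that
\[
\xi_N=\xi_{3N}=N,\qquad\xi_{2N}=2N
\]
for $N=N_1,N_2,\dots$. Here $N_{i+1}>3N_i$, $N_{i+1}/N_i\to\infty$, and $N_1$ is so large that all $\abs{\alpha_k}<1$. Then $\abs{\alpha_k}^{1/k}\to b$.

Let $N=N_i$, $n=3N$, and $t=(b/z)^N$. Since $\Phi_k^*\to D(0)/D$ uniformly on $\ol\bbD$, \eqref{6.1} gives
\[
z^{-n}\Phi_n(z)=-N\,\frac{D(0)}{D(z)}\,\bigl(t(1+t)^2+o(1)\bigr)
\]
uniformly for $\frac12\le\abs t\le2$. By Rouch\'e's theorem, two thirds of the zeros come in pairs at distance $o(1/n)$, one pair near each solution of $t=-1$. So there is no clock along any arc.
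\qed
\end{example}

Second, Theorem~\ref{T4.1} does not involve orthogonality, and it also sharpens the Jentzsch--Szeg\H{o} theorem. Let $f=\sum a_kz^k$ have radius of convergence $1$, let $f_n$ be its partial sums, and let $\abs{a_n}^{1/n}\to1$ along a subsequence. The maximum principle, applied to $z^nf_n(1/z)$, shows that the growth function of $f_n$ is $\log\abs z$ for $\abs z>1$. Near an arc of $\partial\bbD$ across which $f$ continues, put $A_n=f_n-f$ and $B_n=f$. As in Section~\ref{s6}, $[A]=\log\abs z$ and $[B]=0$. So the zeros of the partial sums form a clock along every such arc.

Finally, Proposition~\ref{P7.1} uses about $\pi/\vt$ applications of $T$, so it says nothing about outward cusps. It also gives no quantitative lower bound for $p_n$ inside $G$. For polygons, we expect most zeros to lie at distance of order $n^{-1}\log n$ from the sides, as in Theorem~\ref{T2.5}, but we have not proven this.

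\end{document}
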